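\documentclass{llncs}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\begin{document}

\title{Straight-line Drawability of a Planar Graph\\ Plus an Edge: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Eades, Hong, Liotta, Katoh and Poon proved that a topological graph on the sphere in which one edge takes part in every crossing can be redrawn with straight lines exactly when no vertex is both to the left and to the right of that edge. We give a short, elementary proof of this theorem. It assigns a sign to each vertex and carries the signs through the edge-contraction proof of F\'ary's theorem. No drawing theorem is assumed. The same argument yields a linear-time drawing algorithm, and a characterization for the case where the external face is prescribed.
\end{abstract}

\section{Introduction}
\label{se:introduction}

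A topological graph is \emph{almost-planar} if some edge $(s,t)$ takes part in all of its crossings. The subject of this paper is the question of when such a graph can be redrawn with straight edges and the same embedding.

The question arises when a non-planar graph is drawn by inserting an edge into a planar subgraph~\cite{GMW}, since the chosen route need not be realizable by a segment. There is an obvious obstacle. Each edge crossing $(s,t)$ has a left end and a right end, and in a straight-line drawing no vertex can play both roles. Eades, Hong, Liotta, Katoh and Poon~\cite{EHLKP} proved that, if the external face may be chosen freely, there is no other obstacle. Like Thomassen's theorem on drawings with at most one crossing per edge~\cite{Thomassen}, this extends F\'ary's theorem~\cite{Fary}.

The proof in~\cite{EHLKP}, the only one we know of, augments the graph to a maximal one and splits it into an inner and an outer part. It then decomposes the inner part into trees of blocks, and places the blocks on circular arcs in a carefully chosen order. Along the way it calls on algorithms for convex, hierarchical and star-shaped drawings. The contributions of the present paper are these.

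\begin{itemize}
\item We prove the theorem by a single induction. The proof uses two textbook facts: every simple plane graph on at least three vertices extends to a triangulation, and every triangulation on at least four vertices is 3-connected.
\item We show that the induction can be run in linear time, which recovers the algorithmic result of~\cite{EHLKP}.
\item We characterize the almost-planar graphs that can be straightened with a prescribed external face. This was done for maximal graphs in~\cite{EHLKP} and left open in general; see also~\cite{DLM}.
\end{itemize}

The closest related work concerns straightening a plane graph together with an unbounded curve that meets each edge at most once. Biedl, Kaufmann and Mutzel~\cite{BKM} treated polyline drawings. Da Lozzo et al.~\cite{DDFMR} obtained straight-line drawings, using Tutte's theorem and the straightening of monotone drawings. Mchedlidze, Radermacher and Rutter~\cite{MRR} strengthened that result; they triangulate compatibly with the curve and then use separating triangles and contractions. Radermacher and Rutter~\cite{RR} describe routes for $(s,t)$ by left--right labelings. They show that a route free of the above obstacle can be completed to a closed curve, but they deduce this from the theorem of Eades et al.

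Our Lemma~\ref{le:draw} is a variant of these straightening results in which the curve is replaced by signs on the vertices. This is the source of the simplification: there is no curve to construct or maintain, and the triangulation may ignore the route of $(s,t)$. We prove the lemma in full, adapting Wood's proof of F\'ary's theorem~\cite{Wood}. The idea of adding edges that closely follow $(s,t)$ comes from the augmentation step of~\cite{EHLKP}.

Section~\ref{se:preliminaries} fixes terminology, and Section~\ref{se:s2} contains the whole proof of the main theorem. The two further results are proved in Section~\ref{se:remarks}, and Section~\ref{se:open} discusses what remains open.

\section{Preliminaries}
\label{se:preliminaries}

An \emph{$\mathbb{S}^2$-topological graph} is a drawing of a finite simple graph on the sphere, with Jordan arcs as edges; an \emph{$\mathbb{R}^2$-topological graph} is such a drawing in the plane. We make the usual assumptions: edges do not pass through vertices or touch tangentially, no three edges cross at one point, adjacent edges do not cross, and two edges cross at most once.\footnote{The last assumption is implicit in~\cite{EHLKP}. It cannot be dropped from Theorem~\ref{th:s2}: an edge that spirals around $t$ can cross $(s,t)$ twice in the same direction.}

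A redrawing \emph{preserves the $\mathbb{S}^2$-embedding} (\emph{$\mathbb{R}^2$-embedding}) if it is the image of the original under an orientation-preserving homeomorphism of the sphere (plane). Here the plane is regarded as the sphere minus a point. In particular, the cyclic orders at all vertices and crossings are preserved. The necessity part of Theorem~\ref{th:s2} uses only these cyclic orders.

Throughout, $G$ is almost-planar and $\gamma$ is the arc of the edge $(s,t)$. The edges that cross $\gamma$ are $e_1,\dots,e_p$, in order from $s$ to $t$, and $q_i$ is the crossing on $e_i$. We write $e_i=(\ell_i,r_i)$, where the clockwise order around $q_i$ is $s,\ell_i,t,r_i$. The members of $V_L=\{\ell_1,\dots,\ell_p\}$ are the \emph{left} vertices, and those of $V_R=\{r_1,\dots,r_p\}$ are the \emph{right} vertices. Neither set contains $s$ or $t$. A vertex is \emph{consistent} unless it lies in $V_L\cap V_R$. For convenience, each of $\ell_0,r_0,q_0,e_0$ denotes the point $s$, and each of $\ell_{p+1},r_{p+1},q_{p+1},e_{p+1}$ denotes the point $t$.

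A \emph{triangulation} is a simple graph drawn without crossings so that every face is bounded by a 3-cycle. To \emph{split} an edge of a triangulation with at least four vertices is to subdivide the edge and join the new vertex to the third vertex of each of the two incident faces. The result is again a triangulation.

\section{Straight-line drawability on the sphere}
\label{se:s2}

\begin{theorem}[Eades et al.~\cite{EHLKP}]
\label{th:s2}
Let $G$ be an almost-planar $\mathbb{S}^2$-topological graph with $n$ vertices. Some straight-line drawing of $G$ preserves its $\mathbb{S}^2$-embedding if and only if all vertices of $G$ are consistent. Whether this holds can be decided in $O(n)$ time.
\end{theorem}

The condition is necessary, because in a straight-line drawing $V_L$ and $V_R$ lie strictly on opposite sides of the line through $s$ and $t$. To test it, walk along $\gamma$ and mark each $\ell_i$ as left and each $r_i$ as right. This takes $O(n)$ time, since $G-(s,t)$ is planar and so $p\le 3n$.

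Assume from now on that $V_L\cap V_R=\emptyset$. We prove sufficiency in four steps.

\begin{description}
\item[Augmentation:] We replace $\gamma$ by two ``banks'', one on each side of it (subsection~\ref{ss:augmentation}).
\item[Choice of signs and of an external face:] We triangulate, and grow the banks into a connected negative set and a connected positive set (subsection~\ref{ss:signs}).
\item[Drawing the triangulation:] We draw each vertex with an $x$-coordinate of its own sign (subsection~\ref{ss:draw}).
\item[Restoring the edge:] We check that the segment from $s$ to $t$ runs between the banks (subsection~\ref{ss:restore}).
\end{description}

\subsection{Augmentation}
\label{ss:augmentation}

For $0\le i\le p$, consider the route that follows $e_i$ from $\ell_i$ to $q_i$, then $\gamma$ to $q_{i+1}$, and then $e_{i+1}$ to $\ell_{i+1}$. This route runs along the boundary of a face of $G$, on the left side of $\gamma$. Inside that face and close to the route, draw a \emph{left path} from $\ell_i$ to $\ell_{i+1}$ with two new interior vertices. Draw a \emph{right path} from $r_i$ to $r_{i+1}$ in the same way; see Fig.~\ref{fi:banks}. No crossings are created, and the new vertices keep the graph simple even if $\ell_i=\ell_{i+1}$ or $r_i=r_{i+1}$. Now delete the edge $(s,t)$, and call the resulting crossing-free graph $H$.

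\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \k in {1,-1}{
  \begin{scope}[yscale=\k]
  \fill[gray!15] (0,0)--(1,.5)--(2.6,.5)--(3,1.3)--(3.4,.5)--(5.6,.5)--(6,1.3)--(6.4,.5)--(8,.5)--(9,0)--cycle;
  \draw (0,0)--(1,.5)--(2.6,.5)--(3,1.3)--(3.4,.5)--(5.6,.5)--(6,1.3)--(6.4,.5)--(8,.5)--(9,0);
  \foreach \x in {1,2.6,3.4,5.6,6.4,8}{\draw[fill=white] (\x,.5) circle (2pt);}
  \foreach \x in {3,6}{\fill (\x,1.3) circle (2pt);}
  \end{scope}}
\draw[dashed] (0,0)--(9,0);
\draw[thick] (3,1.3) node[above]{$\ell_1$}--(3,-1.3) node[below]{$r_1$};
\draw[thick] (6,1.3) node[above]{$\ell_2$}--(6,-1.3) node[below]{$r_2$};
\fill (0,0) circle (2pt) node[left]{$s$};
\fill (9,0) circle (2pt) node[right]{$t$};
\node at (1.8,.24){$F_0$};
\node at (4.5,.24){$F_1$};
\node at (7.2,.24){$F_2$};
\end{tikzpicture}
\caption{The left and right paths for $p=2$. New vertices are white and $\gamma$ is dashed. The rest of $G$ lies outside the shaded faces.}
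\label{fi:banks}
\end{figure}

The two paths with index $i$, together with $e_i$ and $e_{i+1}$, bound a face $F_i$ of $H$. It is a thin open disc that contains the part of $\gamma$ between $q_i$ and $q_{i+1}$. The faces $F_0,\dots,F_p$ are distinct.

The \emph{left bank} $A$ consists of the vertices of the left paths other than $s$ and $t$, and the \emph{right bank} $B$ is defined likewise. Each bank induces a connected subgraph of $H$ and contains a neighbor of $s$ and a neighbor of $t$. The banks are disjoint because $V_L\cap V_R=\emptyset$. This is our only use of consistency.

\subsection{Choice of signs and of an external face}
\label{ss:signs}

Consider a triangulation with a chosen external face. A \emph{signing} declares each vertex to be negative, zero or positive. It is \emph{good} if
\begin{enumerate}
\item[(a)] every nonzero vertex is joined to an external vertex by a path, possibly trivial, whose vertices all have the same sign; and
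\item[(b)] every zero vertex has a negative neighbor, a positive neighbor, and no zero neighbor.
\end{enumerate}

\begin{lemma}
\label{le:signs}
There are a triangulation $T\supseteq H$, an external face of $T$ that lies outside $F_0,\dots,F_p$, and a good signing of $T$ in which $A$ is negative, $B$ is positive, and the zero vertices are $s$ and $t$.
\end{lemma}

\begin{proof}
Extend $H$ to a triangulation $T$ in any way. If this makes $s$ and $t$ adjacent, split the edge between them. Give $A$, $B$, $s$ and $t$ the stated signs. Since $T$ is 3-connected, $T-\{s,t\}$ is connected. So while unsigned vertices remain, one of them has a nonzero neighbor, and we give it the sign of that neighbor. In the end (b) holds, the negative vertices induce a connected subgraph, and so do the positive vertices.

Among the faces $F_i$, only $F_0$ has a corner at $s$. This corner lies between edges $(s,a)$ and $(s,b)$ with $a\in A$ and $b\in B$. Go around $s$ in $T$ from $a$ to $b$, on the side away from $F_0$. The neighbors met are nonzero; the first is negative and the last is positive. Hence two consecutive ones have opposite signs. Take the face that they form with $s$ as the external face. It has a negative and a positive vertex, so (a) holds. \qed
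\end{proof}

\subsection{Drawing the triangulation}
\label{ss:draw}

\begin{lemma}
\label{le:draw}
A triangulation $T$ with a good signing has a straight-line drawing, with the same embedding and external face, in which the $x$-coordinate of every vertex has the sign of that vertex.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If $T$ is a triangle, then at most one vertex is zero. Choose three non-collinear points with the required signs, and reflect them in the $x$-axis if their orientation is wrong.

Otherwise the external 3-cycle encloses a vertex. Among the 3-cycles that enclose a vertex, let $C$ enclose the fewest.

Suppose first that all vertices inside $C$ are zero, and let $v$ be one of them. By (b), all neighbors of $v$ lie on $C$, so $v$ has degree three. Thus $T-v$ is a triangulation with a good signing, and we draw it by induction. By (b) again, its face $C$ has a negative and a positive corner, so the $y$-axis passes through this face. Place $v$ on the $y$-axis inside $C$.

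Suppose next that some vertex $v$ inside $C$ is nonzero. By (a), it has a neighbor $u$ of the same sign. Let $u,w_1,\dots,w_k$ be the neighbors of $v$ in counterclockwise order. A 3-cycle through $v$ lies in the closed disc bounded by $C$ and does not enclose $v$; by the choice of $C$, it bounds a face. Hence $u$ is adjacent to none of $w_2,\dots,w_{k-1}$. Deleting $v$ and joining $u$ to these vertices therefore gives a triangulation $T'$. This operation contracts an edge whose ends have the same nonzero sign, so it preserves (a) and (b).

Draw $T'$ by induction and erase the added edges. This leaves an empty simple polygon $P=uw_1\cdots w_k$, whose sides we direct counterclockwise. Each triangle $uw_jw_{j+1}$ is a counterclockwise face of $T'$, so all points near $u$ are strictly to the left of the side $w_jw_{j+1}$. The open half-planes to the left of the other two sides, $w_ku$ and $uw_1$, are not opposite, since these sides do not overlap. They therefore meet in a nonempty cone with apex $u$. Place $v$ in this cone, so close to $u$ that it is strictly to the left of every side of $P$ and on the same side of the $y$-axis as $u$. Seen from $v$, the boundary of $P$ always turns counterclockwise, and being simple it makes exactly one turn. So the segments from $v$ to the corners of $P$ triangulate $P$, and we have the required drawing. \qed
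\end{proof}

\subsection{Restoring the edge}
\label{ss:restore}

\begin{lemma}
\label{le:restore}
Take an embedding preserving straight-line drawing of $H$ in which every $F_i$ is bounded, $s$ and $t$ lie on the $y$-axis, and $A$ and $B$ lie strictly on opposite sides of this axis. Then the segment $st$ takes the same route through $H$ as $\gamma$.
\end{lemma}

\begin{proof}
For $0\le i\le p+1$, let $z_i$ be the unique point where $e_i$ meets the axis; thus $z_0=s$ and $z_{p+1}=t$. The boundary of $F_i$ meets the axis only in $z_i$ and $z_{i+1}$. The face $F_i$ itself meets the axis, because it is connected and has points on both sides. As $F_i$ is open and bounded, it meets the axis precisely in the open segment $z_iz_{i+1}$.

These open segments lie in distinct faces, so they are disjoint, and $z_0,\dots,z_{p+1}$ occur along the axis in this order. Hence the segment $st$ passes through $F_0,e_1,F_1,\dots,e_p,F_p$ and nothing else, just as $\gamma$ does. Each $F_i$ is a disc whose boundary walk contains $e_i$ and $e_{i+1}$ once each, so this sequence determines the route up to homeomorphism. \qed
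\end{proof}

\noindent{\bf Putting it all together.}
Apply Lemma~\ref{le:draw} to the triangulation of Lemma~\ref{le:signs}. The resulting drawing of $H$ satisfies the hypotheses of Lemma~\ref{le:restore}. Add the segment $st$, and erase all vertices and edges that do not belong to $G$. This proves Theorem~\ref{th:s2}.

\section{Concluding Remarks}
\label{se:remarks}

We record two consequences of the proof; neither is needed for Theorem~\ref{th:s2}. The first is the running time obtained in~\cite{EHLKP}. As there, the model is the real RAM. Eades et al.\ also show that exponential area can be necessary, a separate result that we do not reprove.

\begin{theorem}[Eades et al.~\cite{EHLKP}]
\label{th:time}
When the drawing of Theorem~\ref{th:s2} exists, it can be computed in $O(n)$ time.
\end{theorem}

\begin{proof}
The graphs $H$ and $T$ have size $O(n)$, and they and the signing are found in linear time by standard methods. It remains to implement Lemma~\ref{le:draw}. Call an internal vertex \emph{removable} if no two non-consecutive neighbors of it are adjacent, and it is either zero of degree three or nonzero of degree at most six. The induction step works for any removable vertex. Removal takes constant time, and so does reinsertion, which solves at most seven linear constraints in two unknowns.

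A removable vertex exists whenever there is an internal vertex. In the first case of Lemma~\ref{le:draw} this is clear. In the second case, let $C$ enclose $m$ vertices. By Euler's formula their degrees sum to at most $6m-3$. The only one that can be zero is $t$, which has degree at least three. So some nonzero vertex inside $C$ has degree at most six.

Keep a stack of candidates, initially all vertices. Repeatedly pop a vertex; if it is still present and removable, remove it and push its neighbors. A vertex can become removable only when a neighbor is removed, so all removable vertices are always on the stack. There are $O(n)$ pops, each needing $O(1)$ adjacency tests. A test takes constant time with a lazily initialized adjacency matrix~\cite[Exercise~2.12]{AHU}, of which only $O(n)$ cells are ever touched. \qed
\end{proof}

The second consequence concerns a prescribed external face. For an almost-planar $\mathbb{R}^2$-topological graph $G$, let $X_L$ be the union of $\gamma$, the parts of the edges $e_i$ between $\ell_i$ and $q_i$, and all edges with both ends in $V_L\cup\{s,t\}$. Define $X_R$ symmetrically. A set \emph{encloses} the points in the bounded components of its complement.

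\begin{theorem}
\label{th:r2}
An almost-planar $\mathbb{R}^2$-topological graph $G$ has a straight-line drawing that preserves its $\mathbb{R}^2$-embedding if and only if all vertices are consistent, $X_L$ encloses no right vertex, and $X_R$ encloses no left vertex.
\end{theorem}

\begin{proof}
In a straight-line drawing, $X_L$ lies in a closed half-plane and $V_R$ lies in its complement. The same holds for $X_R$ and $V_L$. This proves necessity.

For sufficiency we may assume $p\ge1$, by F\'ary's theorem. Construct $H$ in the plane, with every $F_i$ bounded. Surround $H$ by a new triangle $D$, triangulate, and split every new edge that joins two vertices of $H$. We obtain a triangulation $T$ with external cycle $D$ in which $H$ is an induced subgraph.

We claim that, after $A$ and $B$ are each contracted to a vertex, $T-\{s,t\}$ has two disjoint paths from these two vertices to $D$. If not, then by Menger's theorem a single vertex meets all paths from them to $D$. Up to symmetry, this gives a set $Z\supseteq\{s,t\}$, disjoint from $B$, that separates $B$ from $D-Z$ in $T$, where either $|Z|\le3$ or $Z=A\cup\{s,t\}$.

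Two vertices in the same face of the induced subgraph $T[Z]$ are connected in $T-Z$. Indeed, a curve between them in that face crosses only edges with an end outside $Z$, and consecutive such ends are equal or adjacent, since they lie on a common triangle. Hence $B$ lies in a bounded face of $T[Z]$, and some cycle $K$ of $T[Z]$ encloses $r_1$. Since $s$ and $t$ are not adjacent in $T$, this excludes $|Z|\le3$. So $Z=A\cup\{s,t\}$, and $K$ consists of left paths and of edges contained in $X_L$. Push each of these left paths onto the route that it follows. No right vertex is swept over, so we get a closed curve in $X_L$ that winds once around $r_1$. Thus $X_L$ encloses $r_1$, a contradiction. This proves the claim.

Make $A$ and its path negative, $B$ and its path positive, and $s$ and $t$ zero. Spread the signs as in Lemma~\ref{le:signs}. The signing is good, and Lemmas~\ref{le:draw} and~\ref{le:restore} give the required drawing. \qed
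\end{proof}

\section{Open Problems}
\label{se:open}

Theorem~\ref{th:r2} answers the first of the two questions posed in~\cite{EHLKP}. The second asks for a characterization when $k>1$ edges must be deleted to remove all crossings, and we do not settle it. One could give each vertex a vector of $k$ signs, since an edge whose ends lie in the same open cell of an arrangement of lines can still be contracted and restored. However, already two pseudolines cannot always be straightened together with a plane graph~\cite{RRS}. It would be useful to know which signings by pairs can be realized.

\end{document}
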